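\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\begin{center}
A SHORT PROOF OF THE CAMASSA-HOLM LIMIT FOR THE IMPROVED BOUSSINESQ EQUATION AND FOR A CLASS OF NONLOCAL WAVE EQUATIONS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Erbay, Erbay and Erkip showed that the Camassa-Holm equation describes the right-going long waves of the improved Boussinesq equation, and of a class of nonlocal wave equations, with an error of order $(\epsilon^2+\delta^4)t$ for times of order $1/\epsilon$. Here $\epsilon$ is the amplitude parameter and $\delta$ is the dispersion parameter. We give a short, self-contained proof. The Camassa-Holm equation and the nonlocal equation are both written as first-order Hamiltonian systems with a cubic polynomial density. One stability estimate then gives the long-time existence for both equations and the error bound. The proof covers every Sobolev index $s>1/2$, needs no relation between $\epsilon$ and $\delta$, and applies to the Benjamin-Bona-Mahony approximation as well.
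\end{abstract}

\section{Introduction}\label{sec1}

This paper gives a short proof of a theorem of Erbay, Erbay and Erkip \cite{eee16}. The theorem compares the improved Boussinesq (IB) equation
\begin{equation}\label{ib}
 u_{tt}-u_{xx}-\delta^2u_{xxtt}-\epsilon(u^2)_{xx}=0
\end{equation}
and its nonlocal generalization
\begin{equation}\label{nw}
 u_{tt}=\beta_\delta\ast(u+\epsilon u^2)_{xx},\qquad \beta_\delta(x)=\delta^{-1}\beta(x/\delta),
\end{equation}
with the Camassa-Holm (CH) equation
\begin{equation}\label{ch}
 w_t+w_x+\epsilon ww_x-\tfrac34\delta^2w_{xxx}-\tfrac54\delta^2w_{xxt}
 -\tfrac34\epsilon\delta^2(2w_xw_{xx}+ww_{xxx})=0 .
\end{equation}
All unknowns are real-valued, $x\in\mathbb R$, and the positive parameters $\epsilon$ and $\delta$ give the size of the nonlinearity and of the dispersion. If $u$ starts with the same value and time derivative as a sufficiently regular $w$, the theorem bounds $u-w$ in $H^s$ by $C(\epsilon^2+\delta^4)t$ for $0\le t\le T/\epsilon$.

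The CH equation comes from shallow water theory \cite{ch}, where it was justified by Constantin and Lannes \cite{cl}. Equation \eqref{nw} was introduced in nonlocal elasticity in \cite{duruk}, and \eqref{ch} was derived formally for elastic waves in \cite{eee15}. The proof in \cite{eee16} imports uniform bounds for $w$ from \cite{cl}, local existence and a blow-up criterion for $u$ from \cite{duruk}, and two commutator estimates from \cite{lannes}. It then computes an antiderivative of the residual explicitly and estimates an energy with a cubic correction, following \cite{gallay}. The IB equation is treated first, and the energy is modified again for \eqref{nw}.

The closest later work is by the same authors. In \cite{eee19} they wrote \eqref{nw} as the first-order system \eqref{psys} below and proved long-time existence by a Nash-Moser scheme. In \cite{eee20} they used this system to compare two kernels, and in \cite{eee21} they gave an energy estimate with no loss of derivatives in order to study the limit of vanishing nonlocality. These papers compare bidirectional equations with each other.

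Our proof rests on two observations. The first is that the CH equation, written for the pair $(w,\frac{\sqrt3}{2}\delta w_x)$, has the same form as the first-order version of \eqref{nw}, with bounds independent of $\delta$. One stability estimate therefore serves three purposes: it bounds $w$, it bounds $u$, and it bounds $u-w$. The second is that, for a suitable companion of $w$ in the first-order system, the residual can be estimated in a few lines, with no antiderivative and no second time derivative of $w$. The IB equation needs no separate treatment, and we quote no result about any of the three equations.

The tools are classical. Using the Hessian of the energy as a symmetrizer goes back to Friedrichs and Lax \cite{fl}, and it underlies the relative entropy method \cite{dafermos}. We construct solutions by Friedrichs regularization, as for symmetric hyperbolic systems \cite{majda}. The Hamiltonian structure of the CH equation is in \cite{ch}, and taking a derivative as an extra unknown is familiar from capillary fluids \cite{bdd}. Our companion of $w$ is a truncated Riemann invariant; see \cite{emerald} for a related use of such invariants.

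Section \ref{sec2} contains the stability estimate and the existence result that follows from it. Section \ref{sec3} applies them to the CH equation and to the nonlocal equation. The residual is estimated in Section \ref{sec4}, and the main theorem is stated and proved in Section \ref{sec5}. Section \ref{sec6} deals with the Benjamin-Bona-Mahony (BBM) equation.

We write $\widehat f(\xi)=\int f(x)e^{-i\xi x}dx$, $D_x=\partial/\partial x$, $D_t=\partial/\partial t$, $\Lambda=(1-D_x^2)^{1/2}$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product. The norm of $H^s=H^s(\mathbb R)$ is $\norm{f}_s=\norm{\Lambda^sf}_{L^2}$, also for vectors and matrices. For $s>1/2$ the space $H^s$ is an algebra, and $\norm{f}_{L^\infty}\le\norm{\widehat f\,}_{L^1}\le C\norm{f}_s$. Throughout, $0<\epsilon,\delta\le1$, and $C$ denotes constants independent of $\epsilon$, $\delta$ and $t$.

\section{A Stability Estimate for a Class of Hamiltonian Systems}\label{sec2}

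In this section we consider, for $U(x,t)\in\mathbb R^2$, the system
\begin{equation}\label{sys}
 U_t=J\Phi(U),\qquad \Phi(U)=U+\epsilon\nabla P(U).
\end{equation}
Here $P$ is a real homogeneous cubic polynomial on $\mathbb R^2$. The operator $J$ is a matrix Fourier multiplier that maps real functions to real functions and whose symbol satisfies, for some $\kappa>0$,
\begin{equation}\label{J}
 J(\xi)^*=-J(\xi),\qquad |J(\xi)|\le\kappa|\xi| .
\end{equation}
Thus $\norm{JW}_s\le\kappa\norm{W}_{s+1}$, and $\langle JW,W\rangle=0$ for $W\in H^1$.

We need one standard commutator bound (compare \cite[Proposition B.8]{lannes}), and we include its proof.

\begin{lemma}\label{comm}
For $s>1/2$ we have $\norm{\Lambda^s(bz)-b\Lambda^sz}_1\le C\norm{b}_{s+1}\norm{z}_s$.
\end{lemma}

\begin{proof}
The function $\lambda(\xi)=(1+\xi^2)^{1/2}$ is $1$-Lipschitz, and
\[
 \lambda(\xi)\,|\lambda(\xi)^s-\lambda(\eta)^s|\le C\big(|\xi-\eta|\,\lambda(\eta)^s+|\xi-\eta|^{s+1}\big).
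\]
Indeed, if $|\xi-\eta|\le\lambda(\eta)/2$ the mean value theorem gives the first term, and otherwise $\lambda(\xi),\lambda(\eta)\le3|\xi-\eta|$. The Fourier transform of the commutator is $\frac1{2\pi}\int(\lambda(\xi)^s-\lambda(\eta)^s)\widehat b(\xi-\eta)\widehat z(\eta)\,d\eta$. By Young's inequality the $H^1$ norm of the commutator is at most $C\norm{\widehat{b_x}}_{L^1}\norm{z}_s+C\norm{b}_{s+1}\norm{\widehat z\,}_{L^1}$, and the claim follows.
\end{proof}

The next lemma is the only energy estimate in the paper.

\begin{lemma}\label{stab}
Let $s>1/2$. There is a constant $\gamma=\gamma(s,\kappa,P)>0$ with the following property. Let $U,V\in C([0,\tau],H^{s+1})\cap C^1([0,\tau],H^s)$ satisfy
\[
 U_t=J\Phi(U),\qquad V_t=J\Phi(V)+F .
\]
Suppose that $\norm{U}_{s+1}+\norm{U_t}_s\le M$ and $\norm{V}_{s+1}+\norm{V_t}_s\le M$ on $[0,\tau]$, and that $\gamma\epsilon M\le1$. Then, for $0\le t\le\tau$,
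\begin{equation}\label{stabest}
 \norm{U(t)-V(t)}_s\le2e^{\gamma\epsilon Mt}\Big(\norm{U(0)-V(0)}_s+\int_0^t\norm{F(t')}_s\,dt'\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=U-V$. Since $\nabla P$ is quadratic, $\Phi(U)-\Phi(V)=AZ$, where
\[
 A=I+\epsilon B,\qquad B=P''\big(\tfrac12(U+V)\big).
\]
The Hessian $B$ is symmetric and linear in $U+V$, so $\norm{B}_{s+1}+\norm{B_t}_s\le CM$. If $\gamma$ is large enough, $\gamma\epsilon M\le1$ implies $\frac12I\le A\le\frac32I$ pointwise. The function $Y=\Lambda^sZ$ satisfies
\[
 Y_t=J(AY)+\epsilon J\big(\Lambda^s(BZ)-B\Lambda^sZ\big)-\Lambda^sF .
\]
Put $E^2=\langle AY,Y\rangle$. As $AY\in H^1$, we have $\langle J(AY),AY\rangle=0$. Hence, by Lemma \ref{comm} and for $\gamma$ large enough,
\begin{align*}
 \frac{d}{dt}E^2&=\epsilon\langle B_tY,Y\rangle
 +2\big\langle\epsilon J\big(\Lambda^s(BZ)-B\Lambda^sZ\big)-\Lambda^sF,\,AY\big\rangle\\
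 &\le2\gamma\epsilon ME^2+2\sqrt{3/2}\,\norm{F}_s\,E .
\end{align*}
Gronwall's inequality and $\frac12\norm{Z}_s^2\le E^2\le\frac32\norm{Z}_s^2$ give \eqref{stabest}.
\end{proof}

Comparing a solution with zero and with its own translates now yields long-time existence.

\begin{proposition}\label{exist}
Let $m>5/2$ and $N>0$. There are $T,\epsilon_0,M>0$, depending only on $m$, $N$, $\kappa$ and $P$, such that for $\epsilon\le\epsilon_0$ and $\norm{U_0}_m\le N$ the system \eqref{sys} has a unique solution $U\in C([0,T/\epsilon],H^{m-1})\cap C^1([0,T/\epsilon],H^{m-2})$ with $U(0)=U_0$. It satisfies $\norm{U}_m+\norm{U_t}_{m-1}\le M$ on $[0,T/\epsilon]$.
\end{proposition}

\begin{proof}
Choose $M$ so that $\norm{W}_m\le5N$ implies $\norm{W}_m+\kappa\norm{\Phi(W)}_m\le M$ for all $\epsilon\le1$. Let $\gamma$ be the larger of the constants of Lemma \ref{stab} for $s=m-1$ and $s=m-2$. Set $T=(\log2)/(\gamma M)$ and $\epsilon_0=\min\{1,1/(2\gamma M)\}$.

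Let $J_n$ have the symbol $J(\xi)\mathbf 1_{\{|\xi|\le n\}}$, which again satisfies \eqref{J}. With $J_n$ in place of $J$, \eqref{sys} is an ordinary differential equation in $H^m$, and its solution $U^n$ with data $U_0$ continues as long as it stays bounded. While $\norm{U^n}_m\le5N$ and $t\le T/\epsilon$, we may apply Lemma \ref{stab} with $s=m-1$ and $F=0$, first to $V=0$ and then to $V(x,t)=U^n(x+y,t)$. Dividing the second estimate by $|y|$ and letting $y\to0$, we obtain
\[
 \norm{U^n}_{m-1}\le4\norm{U_0}_{m-1},\qquad \norm{D_xU^n}_{m-1}\le4\norm{D_xU_0}_{m-1}.
\]
Adding the squares gives $\norm{U^n}_m\le4N$. By continuity, $U^n$ exists and obeys this bound on all of $[0,T/\epsilon]$.

For $n'>n$, the function $U^{n'}$ solves the $n$-th system up to $F=(J_{n'}-J_n)\Phi(U^{n'})$, and $\norm{F}_{m-2}\le M/n$. By Lemma \ref{stab} with $s=m-2$, the sequence $(U^n)$ is Cauchy in $C([0,T/\epsilon],H^{m-2})$. By interpolation it converges in $C([0,T/\epsilon],H^{m-1})$. The limit $U$ therefore solves \eqref{sys}, and $\norm{U}_m\le4N$ by weak lower semicontinuity. The choice of $M$ gives the stated bound.

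Finally, suppose that another solution in the same class agrees with $U$ at some time. For a short while afterwards Lemma \ref{stab} applies with $s=m-2$ and with $2M$ in place of $M$, so the two solutions continue to agree. This proves uniqueness.
\end{proof}

\section{Uniform Estimates for the Camassa-Holm Equation and the Nonlocal Equation}\label{sec3}

In this section we put both equations in the form \eqref{sys}. The hypotheses on the kernel are those of \cite{eee16}: $\beta$ is real, even and integrable,
\begin{equation}\label{ell}
 c_1(1+\eta^2)^{-r/2}\le\widehat\beta(\eta)\le c_2(1+\eta^2)^{-r/2}
\end{equation}
for some $c_1,c_2>0$ and $r\ge2$, and
\begin{equation}\label{mom}
 \int\beta(X)\,dX=1,\qquad\int X^2\beta(X)\,dX=2,\qquad\int X^4|\beta(X)|\,dX<\infty .
\end{equation}
The IB equation \eqref{ib} is the case $\beta(X)=\frac12e^{-|X|}$, for which $r=2$. From now on we fix
\[
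 s>\tfrac12,\qquad\sigma=\max\{r,4\},\qquad w_0\in H^{s+\sigma+2}\subset H^{s+6}.
\]

\subsection{The Camassa-Holm Equation}

Let $a=\frac{\sqrt3}{2}\delta$, and define
\[
 Gw=(w,aw_x),\qquad G^*(f,g)=f-ag_x,\qquad Q=\big(1-\tfrac54\delta^2D_x^2\big)^{-1}.
\]
Let $\Phi_{\rm CH}$ be the map $\Phi$ that corresponds to $P(w,p)=\frac16w^3+\frac12wp^2$. Then
\begin{equation}\label{flux}
 G^*\Phi_{\rm CH}(Gw)=w+\tfrac12\epsilon w^2-\tfrac34\delta^2w_{xx}-\tfrac34\epsilon\delta^2\big(\tfrac12w_x^2+ww_{xx}\big),
\end{equation}
so the CH equation \eqref{ch} reads
\begin{equation}\label{chham}
 w_t=-D_xQG^*\Phi_{\rm CH}(Gw).
\end{equation}
Hence $Gw$ solves \eqref{sys} with $J=-D_xQGG^*$. The symbol of this operator is skew-Hermitian and has norm
\[
 |\xi|\,\frac{1+\frac34\delta^2\xi^2}{1+\frac54\delta^2\xi^2}\le|\xi| ,
\]
so \eqref{J} holds with $\kappa=1$ for every $\delta$. Conversely, if $(w,p)$ solves this system with data $Gw_0$, then $p_t=aw_{xt}$. Thus $(w,p)=Gw$, and $w$ solves \eqref{chham}. Since $\norm{Gw_0}_{s+5}\le\norm{w_0}_{s+6}$, Proposition \ref{exist} with $m=s+5$ gives the following bound, for which \cite{eee16} relies on \cite{cl}.

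\begin{corollary}\label{corch}
There are $T,\epsilon_0,C>0$ such that, for $\epsilon\le\epsilon_0$ and $\delta\le1$, equation \eqref{ch} has a unique solution $w\in C([0,T/\epsilon],H^{s+5})\cap C^1([0,T/\epsilon],H^{s+4})$ with $w(0)=w_0$, and
\begin{equation}\label{wbound}
 \norm{w}_{s+5}+\norm{w_t}_{s+4}\le C\qquad\text{on }[0,T/\epsilon].
\end{equation}
\end{corollary}

\subsection{The Nonlocal Equation}

Let $k=\widehat\beta^{\,1/2}$, let $K$ be the multiplier with symbol $k(\delta\xi)$, and let $L=KD_x$. Then \eqref{nw} is $u_{tt}=L^2(u+\epsilon u^2)$. As in \cite{eee19}, we pass to the system
\begin{equation}\label{psys}
 u_t=Lv,\qquad v_t=L(u+\epsilon u^2).
\end{equation}
This is \eqref{sys} with $P(u,v)=\frac13u^3$ and $J=\left(\begin{smallmatrix}0&L\\L&0\end{smallmatrix}\right)$, and \eqref{J} holds with $\kappa=\sqrt{c_2}$. We take the initial data
\begin{equation}\label{data}
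 u(0)=w_0,\qquad v(0)=v_0:=-K^{-1}QG^*\Phi_{\rm CH}(Gw_0),
\end{equation}
so that $Lv_0=w_t(0)$ by \eqref{chham}. The symbol of $QG^*$ has norm at most $1$, and $k(\delta\xi)^{-1}\le C(1+\xi^2)^{r/4}$ by \eqref{ell}. Since $3+r/2\le\sigma+2$, it follows that
\[
 \norm{v_0}_{s+2}\le C\norm{\Phi_{\rm CH}(Gw_0)}_{s+2+r/2}\le C .
\]
We apply Proposition \ref{exist} with $m=s+2$, decreasing $T$ and $\epsilon_0$ if necessary.

\begin{corollary}\label{cornw}
For $\epsilon\le\epsilon_0$ and $\delta\le1$, the problem \eqref{psys}, \eqref{data} has a solution $U=(u,v)\in C([0,T/\epsilon],H^{s+1})\cap C^1([0,T/\epsilon],H^s)$ with $\norm{U}_{s+1}+\norm{U_t}_s\le C$. Its first component is the unique solution $u\in C^2([0,T/\epsilon],H^s)$ of \eqref{nw} with $u(0)=w_0$ and $u_t(0)=w_t(0)$.
\end{corollary}

\begin{proof}
Only the last sentence remains to be checked. Because $r\ge2$, the operator $L$ is bounded on $H^s$ for each fixed $\delta$. Hence $u_t=Lv$ is $C^1$ in $H^s$, and $u$ solves \eqref{nw} with the stated data. For the same reason \eqref{nw} is an ordinary differential equation in $H^s$ with a locally Lipschitz right-hand side, so the solution is unique.
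\end{proof}

\section{Estimates for the Residual Term}\label{sec4}

In this section we complete $w$ to an approximate solution of \eqref{psys}. When $L=D_x$, a right-going simple wave of \eqref{psys} has $v=-\int_0^u\sqrt{1+2\epsilon y}\,dy=-u-\frac12\epsilon u^2+O(\epsilon^2)$. This suggests the choice
\begin{equation}\label{V}
 V(t)=\big(w(t),\,v_0+\phi(0)-\phi(t)\big),\qquad\phi=w+\tfrac12\epsilon w^2 ,
\end{equation}
where the time-independent terms are added so that $V(0)=U(0)$. By Corollary \ref{corch} and the bound on $v_0$, we have $V\in C([0,T/\epsilon],H^{s+1})\cap C^1([0,T/\epsilon],H^s)$ and $\norm{V}_{s+1}+\norm{V_t}_s\le C$.

\begin{lemma}\label{res}
The residual $F=V_t-J\Phi(V)$ of $V$ in the system \eqref{psys} satisfies $\norm{F}_s\le C(\epsilon^2+\delta^4)$ on $[0,T/\epsilon]$.
\end{lemma}

\begin{proof}
Put $R=w_t+L\phi$. Since $Lv_0=w_t(0)$, substitution of \eqref{V} into \eqref{psys} gives
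\begin{equation}\label{F}
 F=\Big(R(t)-R(0),\ -R(t)-\tfrac12\epsilon(D_t+L)(w^2)\Big).
\end{equation}
By \eqref{mom}, $\widehat\beta(\eta)=\int\beta(X)\cos(\eta X)\,dX=1-\eta^2+O(\eta^4)$. As $k$ is bounded, the inequalities $|k(\eta)-1|\le C\eta^2$ and $|k(\eta)-1+\frac12\eta^2|\le C\eta^4$ hold for all real $\eta$. Therefore
\begin{equation}\label{L}
 \norm{(L-D_x)f}_s\le C\delta^2\norm{f}_{s+3},\qquad
 \norm{(L-D_x-\tfrac12\delta^2D_x^3)f}_s\le C\delta^4\norm{f}_{s+5}.
\end{equation}
With $q=w_t+w_x$ and $S=\frac34(2w_xw_{xx}+ww_{xxx})$, the CH equation is
\begin{equation}\label{q}
 q=-\epsilon ww_x+\tfrac34\delta^2w_{xxx}+\tfrac54\delta^2w_{xxt}+\epsilon\delta^2S .
\end{equation}
By \eqref{wbound}, $\norm{S}_{s+2}\le C$ and $\norm{q}_{s+2}\le C(\epsilon+\delta^2)$. Inserting $w_{xxt}=q_{xx}-w_{xxx}$ in \eqref{q}, we find
\[
 R=\tfrac54\delta^2q_{xx}+\epsilon\delta^2S+\big(L-D_x-\tfrac12\delta^2D_x^3\big)w+\tfrac12\epsilon(L-D_x)(w^2).
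\]
Also,
\[
 \epsilon(D_t+L)(w^2)=2\epsilon wq+\epsilon(L-D_x)(w^2).
\]
By \eqref{wbound}, \eqref{L} and the bounds on $q$ and $S$, each term on the right of these two identities has $H^s$ norm at most $C(\epsilon+\delta^2)^2\le2C(\epsilon^2+\delta^4)$. The lemma follows from \eqref{F}.
\end{proof}

\section{Justification of the Camassa-Holm Approximation}\label{sec5}

We can now prove the main result. It contains Theorems 4.2 and 5.2 of \cite{eee16}, which concern the range $0<\epsilon\le\delta\le\delta_1$; one takes $\delta_1=\epsilon_0$.

\begin{theorem}\label{main}
Let $\beta$ be an even kernel satisfying \eqref{ell} and \eqref{mom}, let $s>1/2$ and $\sigma=\max\{r,4\}$, and let $w_0\in H^{s+\sigma+2}$. There are $T,C>0$ and $\epsilon_0\in(0,1]$ such that the following holds for all $0<\epsilon\le\epsilon_0$ and $0<\delta\le1$. The solution $w$ of the CH equation \eqref{ch} with $w(0)=w_0$, and the solution $u$ of the nonlocal equation \eqref{nw} with
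\[
 u(0)=w_0,\qquad u_t(0)=w_t(0),
\]
both exist on $[0,T/\epsilon]$ and satisfy
\[
 \norm{u(t)-w(t)}_s\le C(\epsilon^2+\delta^4)\,t\qquad\text{for }0\le t\le T/\epsilon .
\]
In particular, this holds for the IB equation \eqref{ib} whenever $w_0\in H^{s+6}$.
\end{theorem}

\begin{proof}
The solutions exist by Corollaries \ref{corch} and \ref{cornw}. Let $U$ be as in Corollary \ref{cornw} and $V$ as in \eqref{V}. They obey the bounds required in Lemma \ref{stab} with a constant $M$ independent of $\epsilon$ and $\delta$. Decrease $\epsilon_0$ so that $\gamma\epsilon_0M\le1$. Since $U(0)=V(0)$, Lemmas \ref{stab} and \ref{res} give
\[
 \norm{u(t)-w(t)}_s\le\norm{U(t)-V(t)}_s\le2e^{\gamma MT}\,C(\epsilon^2+\delta^4)\,t .\qedhere
\]
\end{proof}

\begin{remark}
The condition $\epsilon\le\delta$ was never used. Moreover, the proof only needs $w_0\in H^{s+6}\cap H^{s+3+r/2}$, which is weaker than the stated hypothesis when $r>4$.
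\end{remark}

\begin{remark}
Two steps in the arXiv version of \cite{eee16} do not cover the whole range stated there. The continuity argument requires $C(\epsilon^2+\delta^4)t<1$ up to $t=T/\epsilon$, which fails for $\epsilon=\delta^5$ and small $\delta$. The cubic terms are handled with the bound $\norm{z_x^2}_{s-1}\le C\norm{z}_s^2$ for $z=u-w$, which requires $s>3/2$. Neither step occurs here, because $u$ is bounded before it is compared with $w$.
\end{remark}

\section{The BBM Approximation}\label{sec6}

The same proof applies to the BBM equation \cite{bbm} in the form
\begin{equation}\label{bbm}
 w_t+w_x+\epsilon ww_x-\tfrac34\delta^2w_{xxx}-\tfrac54\delta^2w_{xxt}=0 ,
\end{equation}
and it recovers Theorems 6.1 and 6.2 of \cite{eee16}.

\begin{theorem}
Theorem \ref{main} remains true when \eqref{ch} is replaced by \eqref{bbm}.
\end{theorem}

\begin{proof}
Define $\Phi_{\rm CH}$ with $P(w,p)=\frac16w^3$. This removes the last term of \eqref{flux}, so \eqref{chham} becomes \eqref{bbm}. In the proof of Lemma \ref{res}, take $S=0$. Nothing else changes.
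\end{proof}

The separate Korteweg-de Vries results of \cite{eee16}, in which $\epsilon$ is comparable to $\delta^2$ and $T$ is arbitrary, are not treated here.

\end{document}
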